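\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newenvironment{proof1}[1]{\begin{trivlist}\item[]{\em Proof of #1:}}{\hfill$\Box$\end{trivlist}}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\eh}{\hat{\varepsilon}}
\newcommand{\pb}{\phi_{B}}
\newcommand{\pt}{\phi_{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp nodal line estimates]{Sharp nodal line estimates for Dirichlet eigenfunctions of nearly rectangular domains}
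\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, the largest possible width and displacement of the nodal line of the second Dirichlet eigenfunction of a perturbed $N\times1$ rectangle. Suppose that the ends are moved by at most $\eta$, and the top and bottom by at most $\ep$ in the Lipschitz norm. Then the width and slope of the nodal line are bounded by a multiple of $\frac{N}{N-1}(\eta e^{-\sqrt3\pi N/2}+\ep)$. So is its curvature, if the top and bottom perturbations have size $\ep$ in $C^{2,\alpha}$. This improves estimates of Beck, Canzani and Marzuola by a factor of $N$ and identifies the exponential rate. It holds for all $N>1$, with no regularity of the ends, and $\ep$ need not decay with $N$. For a top and bottom that are merely continuous, the sharp bound on the width has an extra term $\ep\log(1/\ep)$. We also treat the $k$-th eigenfunction in the full range $k^2<3N^2+1$, and show that it is Courant sharp.
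\end{abstract}

\maketitle

\section{Introduction and statement of results}

The nodal line of the second Dirichlet eigenfunction cuts a planar domain into the two pieces for which the larger fundamental frequency is least. Outside of a few separable examples this cut cannot be computed, and it is natural to ask how it responds to a change in the boundary. In this article we answer this question, up to absolute constants, for perturbations of a rectangle.

Let $0<\mu_1<\mu_2\le\cdots$ be the Dirichlet eigenvalues of a bounded domain $\Om\subset\R^2$, and let $v$ be a real eigenfunction,
\[
\Delta v=-\mu_kv\ \text{ in }\Om,\qquad v\in H^1_0(\Om),
\]
with nodal set $\Gamma=\{(x,y)\in\Om:v(x,y)=0\}$. Our main interest is in $k=2$. For the rectangle $(0,N)\times(0,1)$ with $N>1$, the set $\Gamma$ is then the segment $x=\frac N2$.

We consider the following domains. Let $N>1$ and $0\le\eta\le1$, and let $\pb,\pt$ be continuous functions on $[-\eta,N+\eta]$ with $|\pb|\le\ep$ and $|\pt-1|\le\ep$. Let $\Om$ be any connected open set with
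\begin{equation}\label{eqn:Omega}
\begin{aligned}
\Om&\supset\{(x,y):\ 0<x<N,\ \pb(x)<y<\pt(x)\},\\
\Om&\subset\{(x,y):\ -\eta<x<N+\eta,\ \pb(x)<y<\pt(x)\}.
\end{aligned}
\end{equation}
Nothing further is assumed about the ends of $\Om$. Let $\Lambda\in[0,\infty]$ be a bound for the Lipschitz constants of $\pb$ and $\pt$, and set
\[
\eh=\ep\log\Big(2+\frac{\min\{1,\Lambda\}}{\ep}\Big),\qquad
\ep_{m,\alpha}=\norm{\pb}_{C^{m,\alpha}}+\norm{\pt-1}_{C^{m,\alpha}},
\]
with $\eh=0$ if $\ep=0$. Thus $\eh$ is comparable to $\ep$ when $\Lambda$ is at most a multiple of $\ep$, and to $\ep\log(1/\ep)$ when no regularity is assumed. We write $\pi_x$ for the projection onto the $x$-axis.

\begin{thm}\label{thm:Main}
There exist absolute constants $c_0,C>0$ such that the following holds. Suppose that
\begin{equation}\label{eqn:hyp2}
\ep+\frac\eta N\le c_0\,\frac{N-1}{N},\qquad\text{and set}\qquad
\sigma=\frac{N}{N-1}\Big(\eta e^{-\sqrt3\pi N/2}+\ep\Big).
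\end{equation}
Then $\mu_2$ is simple, and the nodal set $\Gamma$ of the second eigenfunction has these properties.
\begin{enumerate}
\item[(a)] $\diam(\pi_x(\Gamma))\le C(\sigma+\eh)$, and $|x-\frac N2|\le C(\eta+\ep N^3+\sigma+\eh)$ on $\Gamma$.
\item[(b)] If $\Lambda\le c_0$, then $\Gamma$ is a graph $x=g(y)$ joining a point of the bottom boundary to a point of the top boundary, and $|g'|\le C(\sigma+\Lambda)$.
\item[(c)] If $m\ge1$, $0<\alpha<1$, and $\ep_{m,\alpha}$ is smaller than a constant depending only on $m,\alpha$, then $\norm{g'}_{C^{m-1,\alpha}}\le C_{m,\alpha}(\sigma+\ep_{m,\alpha})$, and $\Gamma$ meets $\pa\Om$ orthogonally.
\end{enumerate}
\end{thm}

A hypothesis like \eqref{eqn:hyp2} is needed: if $\ep>N-1$, the class contains a rectangle whose nodal line is horizontal. The next theorem shows that every term in (a) is attained, throughout the range of the parameters.

\begin{thm}\label{thm:sharp}
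There exists an absolute constant $c>0$ such that, whenever \eqref{eqn:hyp2} holds and $\Lambda\ge\ep>0$, each of the following inequalities holds for some domain \eqref{eqn:Omega}:
\begin{enumerate}
\item[(a)] $\diam(\pi_x(\Gamma))\ge c\,\sigma$;
\item[(b)] $\sup_\Gamma|x-\frac N2|\ge c\min\{N,\ \eta+\ep N^3+\sigma\}$;
\item[(c)] $\diam(\pi_x(\Gamma))\ge c\,(\sigma+\eh)$.
\end{enumerate}
In \emph{(a)} and \emph{(b)} the domain is bounded by four smooth graphs, the $C^3$ norms of $\pb$ and $\pt-1$ are at most $\ep$, and the first two derivatives of the sides are bounded by $\eta$.
\end{thm}

The closest earlier result is Theorem 1.1 of Beck, Canzani and Marzuola \cite{BCM}. They take $N\ge5$, sides that are graphs of size $\eta$ in $C^2$, and smooth $\pb$, $\pt-1$ bounded by $\delta/N^3$ with $\delta<\frac15$, whose $j$-th derivatives are bounded by $\tilde C_j\delta/N^3$. They obtain
\[
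\diam(\pi_x(\Gamma))+|g'|+|g''|\le C\Big(\eta e^{-cN}+\frac{\delta}{N^2}\Big),\qquad |g-\tfrac N2|\le C(N\eta+\delta)
\]
for some $c>0$, together with orthogonality at the boundary. Their argument needs $N$ large or $\eta,\delta$ small; see \cite[Lemmas 3.3 and 3.4]{BCM}. Taking $\ep=\delta/N^3$ and $m=2$ in Theorem \ref{thm:Main} gives the following.

\begin{cor}\label{cor:Main}
For the domains of \cite{BCM}, if $\eta/N+\delta/N^3$ is sufficiently small, then
\[
\diam(\pi_x(\Gamma))+|g'|+|g''|\le C\Big(\eta e^{-\sqrt3\pi N/2}+\frac{\delta}{N^3}\Big),\qquad |g-\tfrac N2|\le C(\eta+\delta),
\]
with constants depending only on $\tilde C_1,\tilde C_2,\tilde C_3$.
\end{cor}

Theorem \ref{thm:Main} also allows $\ep$ to stay fixed as $N\to\infty$. In that regime $v$ need not resemble the eigenfunction of the rectangle, and it may be very small near its nodal line. For this reason all of our error estimates are relative to the local size of $v$.

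The study of nodal lines in long domains goes back to Jerison \cite{Jer} and Grieser and Jerison \cite{GJ96}, who showed that the nodal line of a convex domain of eccentricity $N$ has width $O(1/N)$ relative to the inradius. In \cite{GJ09} they gave full expansions, for fixed $k$ and $N\to\infty$, for a rectangle with one Lipschitz end. For that class their work already yields a displacement $O(\eta)$ in the limit, and the decay rate $\sqrt3\pi$ of the second transverse mode appears in their analysis. The methods of \cite{BCM} have since been applied to eigenfunctions with a nodal crossing \cite{BGM} and to a double eigenvalue \cite{Lyo}. For thin tubes and fibre bundles see \cite{FK,Lam}, and for qualitative stability results see \cite{MS,MMS}.

Payne \cite{Pay} conjectured that the second nodal line always reaches the boundary. This is true for convex domains \cite{Mel,Ale} and false for some multiply connected ones \cite{HHN,FL}. A recent preprint of Chen, Long and Zhang \cite{CLZ} proves it for all bounded simply connected planar domains. That result concerns the topology of $\Gamma$, and we do not use it.

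\subsection*{Applications to spectral partitions}
It is observed in \cite{BCM} that, for fixed $k$ and large $N$, the $k$-th eigenfunction of their domains has $k$ nodal domains. We obtain this for every $k$ such that $\sin(k\pi x/N)\sin(\pi y)$ is the $k$-th eigenfunction of the rectangle and has a simple eigenvalue, that is, for $k^2<3N^2+1$. For such $k\ge2$ set
\[
\gamma=3-\frac{k^2-1}{N^2},\qquad \Theta=1+\frac1{\gamma N^2},\qquad \kappa=\pi\Big(3-\frac{k^2}{N^2}\Big)_+^{1/2}.
\]
Here $\pi^2\gamma$ is the gap between the modes $(k,1)$ and $(1,2)$ of the rectangle.

\begin{thm}\label{thm:k}
There exist absolute constants $c_0,C>0$ such that the following holds. Let $k\ge2$, $k^2<3N^2+1$, and suppose that
\begin{equation}\label{eqn:hyp}
\frac\ep\gamma+\Theta\,\frac{k\eta}N\le c_0 .
\end{equation}
Then $\mu_k$ is simple and its eigenfunction has exactly $k$ nodal domains. The nodal set is a disjoint union of nonempty sets $\Gamma_1,\dots,\Gamma_{k-1}$ with
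\[
\diam(\pi_x(\Gamma_j))\le C(\sigma_j+\eh),\qquad
\Big|x-\frac{jN}k\Big|\le C\Big(\eta+\frac{\ep N^3}{k^2}+\sigma_j+\eh\Big)\ \text{ on }\Gamma_j,
\]
where
\[
\sigma_j=\frac\ep\gamma+\Theta\,\eta\,e^{-\kappa\min\{j,k-j\}N/k}.
\]
Parts \emph{(b)} and \emph{(c)} of Theorem \ref{thm:Main} hold for each $\Gamma_j$, with $\sigma_j$ in place of $\sigma$.
\end{thm}

These eigenfunctions are therefore Courant sharp, and their nodal domains form spectral minimal $k$-partitions (see \cite{HHT}). For $k^2\ge3N^2+1$ the conclusion fails for the rectangle itself. We prove matching lower bounds only for $k=2$.

When $k=2$, both $\gamma^{-1}$ and $\Theta$ are at most $\frac N{N-1}$, and $\kappa N/2\ge\sqrt3\pi N/2-\pi$. So Theorem \ref{thm:Main} is a special case of Theorem \ref{thm:k}.

\subsection*{Outline of the paper}
In Section \ref{sec:Adiabatic} we straighten the top and bottom by a conformal map and split off the first transverse Fourier mode. The use of this splitting, and of Duhamel's formula for the modes, comes from \cite{GJ96,GJ09,BCM}. The main new estimate, Proposition \ref{prop:Main}, bounds the remainder at each point by a small multiple of the Cauchy data of the first mode at that same point. In Section \ref{sec:nodal} we deduce Theorem \ref{thm:k} from it, and in Section \ref{sec:prop} we prove it. Section \ref{sec:sharp} contains the examples for Theorem \ref{thm:sharp}.

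\section{The adiabatic ansatz in conformal coordinates}\label{sec:Adiabatic}

Until Section \ref{sec:sharp} we fix $k$ and assume \eqref{eqn:hyp}. The estimates are continuous in $\ep$, so we may take $\ep>0$. We write $A\lesssim B$ or $A=O(B)$ for $|A|\le CB$ with $C$ absolute, and $A\asymp B$ if $A\lesssim B\lesssim A$. A quantity is called \emph{small} if it tends to $0$ uniformly as $c_0\to0$. We use the standard local $W^{2,p}$ and Schauder estimates up to the boundary \cite[Chapters 6, 8, 9]{GT}. Set
\[
s=s(y)=\sin(\pi y),\qquad \nu=\pi k/N,
\]
and note that $\nu<2\pi$, $0<\gamma<3$ and $\Theta\le4/\gamma$.

Extend $\pb,\pt$ to $\R$ by repeated even reflection in the endpoints of $[-\eta,N+\eta]$, and let $\Sigma=\{\pb(x)<y<\pt(x)\}$. Let $f=X+iY$ map $S=\R\times(0,1)$ conformally onto $\Sigma$, with $f(\pm\infty)=\pm\infty$. The exponential function takes $\Sigma$ to a Jordan domain in the sphere, so $f$ extends to a homeomorphism of the closed strips by Carath\'eodory's theorem.

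\begin{lem}\label{lem:map}
The map $f$ has the following properties.
\begin{enumerate}
\item[(a)] $|Y-y|\le\ep$ and $|f'-1|\lesssim\ep/s$.
\item[(b)] $X$ is increasing in $x$, and $|\im f'|\le\Lambda\re f'$ if $\Lambda<\infty$.
\item[(c)] $|X(x,y)-X(x,\frac12)|\lesssim\eh$.
\item[(d)] Let $\ell=2\eta+C_0\ep$, with $C_0\ge1$ a suitable absolute constant. After a real translation of $S$, there is $M$ such that $X(-\ell,\cdot)=-\eta$, $X(M+\ell,\cdot)=N+\eta$, and $D=f^{-1}(\Om)$ satisfies
\[
[0,M]\times(0,1)\subset D\subset(-\ell,M+\ell)\times(0,1).
\]
Moreover $M+2\ell=(1+O(\ep))(N+2\eta)$, and $X(x,\frac12)=x+O(\eta+\ep N)$ on $[0,M]$.
\end{enumerate}
\end{lem}

\begin{proof1}{Lemma \ref{lem:map}}
The function $Y-y$ is bounded and harmonic, with boundary values in $[-\ep,\ep]$. The maximum principle and the interior gradient estimate give (a).

For $r>0$ let $F(z)=f(z+r)-f(z)$. Then $|\im F|\le2\ep$, and $\re F>0$ on $\pa S$. The function $\tanh F$ is bounded and holomorphic, and its real part has the sign of $\re F$. Hence $\re F>0$ in $S$. The maximum principle for $\arg F$ now gives $|\im F|\le\Lambda\re F$, and (b) follows on letting $r\to0$.

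By symmetry we consider only $y\le\frac12$ in (c). Fix $K\ge1$ and let $y_1=K\ep$. We claim that
\begin{equation}\label{eqn:layer}
|X(x,y)-X(x,y_1)|\le C_K\,\ep\qquad\text{for }0\le y\le y_1 .
\end{equation}
Let $A(y)$ be the mean of $X(\cdot,y)$ over $[x,x+\ep]$. By the Cauchy--Riemann equations, $A'(y)=-\ep^{-1}(Y(x+\ep,y)-Y(x,y))$, so $|A'|\le2$. By (b) and (a),
\[
X(x,y)\le A(y)\le A(y_1)+2y_1\le X(x,y_1)+C_K\ep .
\]
Averaging over $[x-\ep,x]$ gives the lower bound. If $\Lambda<1$, then \eqref{eqn:layer} also holds with $y_1=\min\{\frac12,\ep/\Lambda\}$, because $|X_y|\le\Lambda Y_y$ bounds its left side by $\Lambda(y_1+2\ep)$. Use this $y_1$ if $\Lambda<1$, and $y_1=\ep$ otherwise. Integrating (a) from $y_1$ to $\frac12$ proves (c).

Reflection of $\Sigma$ in the line $X=-\eta$ corresponds to an anticonformal involution of $S$ that exchanges the ends and preserves each boundary line. This is a reflection in a vertical line, so $\{X=-\eta\}$ is a vertical segment. The same is true of $\{X=N+\eta\}$. Place these segments at $x=-\ell$ and $x=M+\ell$. Choose $K$ so that $X_x\ge\frac12$ for $K\ep\le y\le1-K\ep$. With \eqref{eqn:layer} this gives $X(0,y)\ge-\eta+\frac\ell2-C\ep>0$ for all $y$, if $C_0$ is large. Likewise $X(M,y)<N$. The inclusions follow from (b), and the last two assertions from (a) on the line $y=\frac12$.
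\end{proof1}

Let $\rho=|f'|^2$, and let $G$ be the Green operator of $-\Delta$ on $S$ with Dirichlet conditions. The next lemma is all that we need to know about $\rho$ when the boundary is rough. Part (b) is in the spirit of the area bound of Cranston and McConnell \cite{CM}. The same splitting of the kernel, and the iteration in Lemma \ref{lem:bounded} below, appear for the disc in \cite[Lemma 3.1]{CLZ}.

\begin{lem}\label{lem:weight}
\emph{(a)} We have $|\rho-1|\lesssim\ep/s^2$, and $\int|\rho-1|\psi^2\lesssim\ep\int|\nabla\psi|^2$ for $\psi\in H^1_0(S)$.

\emph{(b)} We have $G(|\rho-1|s)\lesssim\ep s$.
\end{lem}

\begin{proof1}{Lemma \ref{lem:weight}}
Part (a) follows from Lemma \ref{lem:map}(a) and Hardy's inequality in $y$. For (b), note that $|\rho-1|\le C\ep/s+\rho\mathbf 1_{\{s<\ep\}}$. The first term is handled by $G1=\frac12y(1-y)\lesssim s$. For the second, write $s'=s(y')$ and use
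\[
G(z,z')=\frac1{4\pi}\log\Big(1+\frac{2ss'}{\cosh\pi(x-x')-\cos\pi(y-y')}\Big).
\]
The denominator is at least $c\,e^{\pi|x-x'|}\min\{1,|z-z'|^2\}$. Where $|z-z'|\ge s'/10$ we therefore have $G(z,z')s'\lesssim s\,e^{-\pi|x-x'|}$. The integral of $\rho$ over $\{|x'-x_0|\le1,\ s'<\ep\}$ is the area of the image of this set, which is $O(\ep)$ by Lemma \ref{lem:map}(a) and (c). So this region contributes $O(\ep s)$. Where $|z-z'|<s'/10$ and $s'<\ep$, we have $s'\asymp s$, $\rho(z')\lesssim\ep^2/s^2$ and $G(z,z')\lesssim\log(Cs/|z-z'|)$. This region contributes $O(\ep^2s)$.
\end{proof1}

The function $w=v\circ f$ lies in $H^1_0(D)$ and solves $-\Delta w=\mu_k\rho w$. In order to count nodal domains we place this equation in the family
\begin{equation}\label{eqn:family}
-\Delta w=\mu\rho_tw,\qquad w\in H^1_0(D),\qquad \rho_t=1+t(\rho-1),\quad 0\le t\le1 .
\end{equation}
From now on $\mu=\mu_k(t)$ is the $k$-th eigenvalue of \eqref{eqn:family}, and $w$ is any corresponding eigenfunction, extended by zero to $S$. All constants are independent of $t$. Set
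\[
V=\mu(\rho_t-1),\qquad\omega^2=\mu-\pi^2,\qquad R=(\nu^2+C_1\ep)^{-1/2},
\]
where $C_1$ is a large absolute constant. The number $\omega^2$ may be negative.

\begin{lem}\label{lem:eigenvalue}
We have
\begin{gather}
\nu^2(1+2\eta/N)^{-2}-C\ep\le\omega^2\le\nu^2+C\ep,\label{eqn:omega}\\
4\pi^2+\pi^2(M+2\ell)^{-2}-\mu\ge\pi^2\gamma/2 .\label{eqn:gap}
\end{gather}
Moreover $|\omega^2|\le R^{-2}$, $R\ge\frac17$, $\ell/R$ is small, $M\ge6R$, and $\frac N2\le M\le2N$. No nodal domain of $w$ is contained in $\{x<2R\}$ or in $\{x>M-2R\}$.
\end{lem}

\begin{proof1}{Lemma \ref{lem:eigenvalue}}
The domain $\Om$ contains $(0,N)\times(\ep,1-\ep)$ and is contained in $(-\eta,N+\eta)\times(-\ep,1+\ep)$. Since $\ep/\gamma$ is small, the $k$-th eigenvalue of the larger rectangle belongs to the mode $(k,1)$. This gives \eqref{eqn:omega} for $t=1$. By Lemma \ref{lem:weight}(a) and the min-max principle, $|\mu_k(t)^{-1}-\mu_k(1)^{-1}|\lesssim\ep$, so \eqref{eqn:omega} holds for all $t$. The left side of \eqref{eqn:gap} is then at least $\pi^2\gamma-C\ep-C\eta/N^3$, and \eqref{eqn:hyp} gives $\eta/N^3\le c_0\gamma$.

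The bounds $|\omega^2|\le R^{-2}$ and $R\ge\frac17$ are clear, and $\ell/R\lesssim(\eta+\ep)(\nu+\sqrt\ep)$ is small. The bounds on $M$ follow from $N\ge2\pi R$ and Lemma \ref{lem:map}(d). Finally, suppose that a nodal domain lies in $\{x<2R\}$. The restriction of $w$ to it is a test function on $(-\ell,2R)\times(0,1)$. By Lemma \ref{lem:weight}(a) we get $\pi^2(2R+\ell)^{-2}\le\omega^2+C\ep\le R^{-2}$, which is false. The other end is the same.
\end{proof1}

For $0\le x\le M$ we expand $w=\sum_{n\ge1}w_n(x)\sin(n\pi y)$. With $u=w_1$, we write
\[
w(x,y)=u(x)\sin(\pi y)+E(x,y).
\]
The sizes of $u$, $w$ and $E$ at $x$ are measured by
\[
a(x)=|u(x)|+|u'(x)|,\qquad b(x)=\sup_y\frac{|w(x,y)|}{s(y)},\qquad \cE(x)=\sup_y\frac{|E(x,y)|}{s(y)} .
\]
The function $b$ is defined on all of $\R$. We have $|u|\le b\le|u|+\cE$ and $\sum w_n^2\le b^2$. From $(\Delta+\mu)w=-Vw$ and Lemma \ref{lem:weight}(a) we obtain, for $0<x<M$,
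\begin{gather}
w_n''+(\mu-n^2\pi^2)w_n=F_n:=-2\int_0^1Vw\sin(n\pi y)\ud y,\qquad|F_n|\lesssim n\ep b,\label{eqn:modes}\\
(\Delta+\mu)E=-Vw-F_1s .\label{eqn:E}
\end{gather}
Set $\kappa_*=(4\pi^2-\mu)^{1/2}$ if $\gamma N^2\ge2$, and $\kappa_*=\sqrt\gamma$ otherwise. In the first case $\kappa^2\ge\pi^2\gamma/2$ and $\kappa_*^2\ge\kappa^2-C\ep$. So in both cases $\sqrt\gamma\le\kappa_*\lesssim1$. Finally, let
\[
\tau(x)=\frac\ep\gamma+\Theta\eta\big(e^{-\kappa_*x}+e^{-\kappa_*(M-x)}\big).
\]

\begin{prop}\label{prop:Main}
The following estimates hold.
\begin{enumerate}
\item[(i)] $b(x')\lesssim e^{|x'-x|}a(x)$ for $x\in[0,M]$ and $x'\in\R$. In particular $a>0$ on $[0,M]$.
\item[(ii)] $|u(0)|\lesssim\ell\,|u'(0)|$ and $|u(M)|\lesssim\ell\,|u'(M)|$.
\item[(iii)] $\cE(x)\lesssim\tau(x)\,a(x)$ for $\frac1{30}\le x\le M-\frac1{30}$.
\end{enumerate}
\end{prop}

The proof is given in Section \ref{sec:prop}.

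\section{Estimates on the nodal line}\label{sec:nodal}

We now derive Theorem \ref{thm:k} from Proposition \ref{prop:Main}. First observe that $\tau$ is small on $[\frac R2,M-\frac R2]$. Indeed, let $K$ be large. If $R\ge K$, then $\gamma\ge2$, and so $\Theta\eta e^{-\kappa_*R/2}\le2e^{-K/2}$. If $R<K$ and $c_0$ is small enough, then $\nu\ge1/(2K)$, and \eqref{eqn:hyp} gives $\Theta\eta\lesssim Kc_0$.

\begin{lem}\label{lem:interval}
The function $u$ has finitely many zeros $x_1<\dots<x_J$ in $[0,M]$. They are simple and lie in $(R,M-R)$. The nodal set of $w$ is a disjoint union of sets
\[
Z_j\subset\{|x-x_j|\le C\tau(x_j)\},\qquad1\le j\le J,
\]
each of which has a point at every height $y\in(0,1)$. The function $w$ has at least $J+1$ nodal domains.
\end{lem}

\begin{proof1}{Lemma \ref{lem:interval}}
Let $x\in[\frac R2,M-\frac R2]$. By \eqref{eqn:modes} and Proposition \ref{prop:Main},
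\begin{equation}\label{eqn:local}
|u''(x')|\lesssim a(x),\qquad\cE(x')\lesssim\tau(x)a(x)\qquad\text{for }|x'-x|\le\tfrac1{30}.
\end{equation}
Since $\tau(x)$ is small, there is an absolute constant $r_0\in(0,\frac1{100})$ with the following two properties.
\begin{enumerate}
\item[A)] If $|u(x)|\le\cE(x)$, then $u$ has a zero at distance less than $r_0$ from $x$. This is because $|u(x)|/|u'(x)|$ is then small, and $|u''|\lesssim|u'(x)|$ nearby.
\item[B)] If $u(x)=0$, then $|u'|\ge\frac12|u'(x)|$ on $[x-2r_0,x+2r_0]$, and $|u|>\cE$ at $x\pm r_0$.
\end{enumerate}
Whenever $|u(x)|>\cE(x)$, the function $w(x,\cdot)$ has the strict sign of $u(x)$ on $(0,1)$. So in case B), $w$ has opposite strict signs on the vertical segments at $x-r_0$ and $x+r_0$. The nodal domain containing the first segment lies to the left of the second. By Lemma \ref{lem:eigenvalue}, $u$ therefore has no zero in $[\frac R2,2R-r_0]$, and A) gives $|u(R)|>\cE(R)$.

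Say $w>0$ on $\{x=R\}$. A negative nodal domain meeting $\{x<R\}$ would be contained in that set, which is impossible. So $w\ge0$ in $D\cap\{x\le R\}$, and $w>0$ there by the strong maximum principle and unique continuation. In particular $u>0$ on $[0,R]$. The same argument applies at the other end.

By B), the zeros of $u$ are simple and more than $2r_0$ apart. If $w(x,y)=0$ at a point of $D$, then $R<x<M-R$ and $|u(x)|\le\cE(x)$. By A), $|x-x_j|<r_0$ for some $j$, and then B) and \eqref{eqn:local} give
\[
\tfrac12|u'(x_j)|\,|x-x_j|\le|u(x)|\le\cE(x)\lesssim\tau(x_j)|u'(x_j)| .
\]
The remaining assertions follow from the change of sign of $w$ between $x_j-r_0$ and $x_j+r_0$.
\end{proof1}

We normalize the sign of $w$ so that $u>0$ on $[0,R]$. Then
\begin{equation}\label{eqn:start}
0<u(0)\le C\ell\,u'(0).
\end{equation}
Indeed, by Proposition \ref{prop:Main}(ii) only the sign of $u'(0)$ is in question. By Proposition \ref{prop:Main}(i),(ii) and \eqref{eqn:modes}, we have $|u''|\lesssim R^{-2}|u'(0)|$ on $[0,2C\ell]$. Since $\ell/R$ is small and $R\ge\frac17$, a negative value of $u'(0)$ would force $u$ to vanish in $[0,2C\ell]\subset[0,R]$.

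\begin{lem}\label{lem:count}
The eigenvalue $\mu$ is simple, $J=k-1$, and $w$ has exactly $k$ nodal domains.
\end{lem}

\begin{proof1}{Lemma \ref{lem:count}}
By \eqref{eqn:start}, the linear functional $w\mapsto u'(0)$ is injective on the eigenspace. So $\mu_k(t)$ is simple for every $t$. The form $\int\rho_t\psi^2$ is compact on $H^1_0(D)$ and affine in $t$. We can therefore choose $w$ to depend continuously on $t$ in $H^1_0(D)$. By Hardy's inequality $F_1$ depends continuously on $t$ in $L^2(0,M)$, and hence so does $u$ in $C^1([0,M])$. The zeros of $u$ are simple and avoid the endpoints, so $J$ is independent of $t$.

Take $t=0$. Compare $D$ with the two rectangles in Lemma \ref{lem:map}(d). By \eqref{eqn:gap}, the mode $(1,2)$ of the larger one has eigenvalue above $\mu$, and so
\[
\frac{k\pi}{M+2\ell}\le\omega\le\frac{k\pi}M .
\]
Here $F_1=0$, so $u$ is a positive multiple of $\sin(\omega x+\vartheta_0)$, with $0<\vartheta_0\lesssim\omega\ell$ by \eqref{eqn:start}. Together with the same fact at $x=M$, this gives $\omega M=(J+1)\pi+O(\omega\ell)$. But $\omega M=k\pi+O(\omega\ell)$, and $\omega\ell\le\ell/R$ is small. Hence $J=k-1$. For every $t$ there are thus at least $k$ nodal domains, and there are at most $k$ by Courant's theorem.
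\end{proof1}

For the rest of this section $t=1$.

\begin{lem}\label{lem:location}
We have $|x_j-jN/k|\lesssim\ell+\ep x_j/\nu^2$ and $\tau(x_j)\lesssim\sigma_j$.
\end{lem}

\begin{proof1}{Lemma \ref{lem:location}}
Introduce the Pr\"ufer variables $u=r\sin\vartheta$, $u'=\nu r\cos\vartheta$, with $r>0$. By \eqref{eqn:start} we may take $0<\vartheta(0)\lesssim\nu\ell$, and then $\vartheta(x_j)=j\pi$. We have
\[
\vartheta'=\nu+\frac{\omega^2-\nu^2}{\nu}\sin^2\vartheta-\frac{F_1\sin\vartheta}{\nu r}.
\]
By Proposition \ref{prop:Main}(i), $|F_1|\lesssim\ep a\lesssim\ep r$. With \eqref{eqn:omega} this gives $|\vartheta'-\nu|\lesssim\ep/\nu+\nu\eta/N$. Integrating over $[0,x_j]$ proves the first bound.

For the second bound it is enough, by the symmetry between the two ends, to show that
\begin{equation}\label{eqn:decay}
\Theta\eta\,e^{-\kappa_*x_j}\lesssim\lambda+\Theta\eta\,e^{-\kappa jN/k},\qquad\lambda=\ep/\gamma .
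\end{equation}
If $\gamma N^2<2$, then $\kappa N\le\pi$ and this is clear. Let $\gamma N^2\ge2$, so that $\kappa\le(1+C\lambda)\kappa_*$. We have $\Theta\eta\le2$, so we may assume that $T=\kappa_*x_j<\log(1/\lambda)$. This forces $\nu^2\ge\sqrt\ep$, since otherwise $\gamma\ge2$ and $T\ge R\ge c\ep^{-1/4}$. Hence $\ep/\nu^2\lesssim\sqrt\lambda$, and the first bound gives
\[
\kappa jN/k\le(1+C\sqrt\lambda)T+C\le T+C .
\]
This proves \eqref{eqn:decay}.
\end{proof1}

Set $\Gamma_j=f(Z_j)$. By Lemmas \ref{lem:map}, \ref{lem:interval} and \ref{lem:location}, on $Z_j$ we have
\[
X=X(x_j,\tfrac12)+O(\sigma_j+\eh),\qquad X(x_j,\tfrac12)=\frac{jN}k+O\Big(\eta+\frac{\ep N^3}{k^2}\Big).
\]
These are the bounds on width and position in Theorem \ref{thm:k}. The next lemma completes its proof.

\begin{lem}\label{lem:regularity}
Parts \emph{(b)} and \emph{(c)} of Theorem \ref{thm:Main} hold for $\Gamma_j$, with $\sigma_j$ in place of $\sigma$.
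\end{lem}

\begin{proof1}{Lemma \ref{lem:regularity}}
Normalize $u'(x_j)=1$ and write $\tau_j=\tau(x_j)$, which is small and $O(\sigma_j)$. In the box $|x-x_j|<\frac1{30}$ we have $|w|\lesssim s$ and $|E|\lesssim\tau_j$. Each elliptic estimate below is taken on a slightly narrower box, always containing $|x-x_j|\le r_0$.

Suppose that $\Lambda\le c_0$, and let $\ep_1=\ep+\Lambda$. By Lemma \ref{lem:map}(b), $|\im\log f'|\le\Lambda$, and so $|(\log f')'|\lesssim\Lambda/s$. Also $|\log f'|\lesssim\ep$ on $y=\frac12$. Hence $|\log f'|\lesssim\ep_1(1+\log\frac1s)$, and
\[
|V|\lesssim\ep_1s^{-1/4},\qquad|\nabla V|\lesssim\ep_1s^{-5/4}.
\]
Thus $\Delta w$ is bounded, so that $|\nabla w|\lesssim1$ and $|\nabla(Vw)|\lesssim\ep_1s^{-1/4}$. It follows that $Vw$ and $F_1$ are $O(\ep_1)$ in $C^{0,3/4}$. The Schauder estimate for \eqref{eqn:E} gives $\norm{E}_{C^{2,3/4}}\lesssim\tau_j+\ep_1$. Since $E$ vanishes at $y=0$ and $y=1$, we get $\norm{E/s}_{C^1}\lesssim\tau_j+\ep_1$.

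The function $U=w/s=u+E/s$ therefore satisfies $U_x\ge\frac14$ and $|U_y|\lesssim\tau_j+\ep_1$ for $|x-x_j|\le r_0$ and $0\le y\le1$. So $Z_j$ is a graph $x=h(y)$, with $h\in C^1([0,1])$ and $|h'|\lesssim\tau_j+\ep_1$. The curve $f(h(y)+iy)$ has tangent vector $f'\cdot(h'+i)$, which makes an angle $O(\tau_j+\ep_1)$ with the vertical. Its endpoints are $f(h(0))$ and $f(h(1)+i)$. This proves (b).

For (c), we allow constants to depend on $m$ and $\alpha$. The function $\im f^{-1}(\zeta)-\im\zeta$ is bounded and harmonic in $\Sigma$, with boundary values $-\pb$ and $1-\pt$. Since $R<x_j<M-R$, the image of our box is at distance at least $\frac1{10}$ from the lines in which $\pb,\pt$ were reflected. The boundary Schauder estimate shows that $(f^{-1})'-1$ is $O(\ep_{m,\alpha})$ in $C^{m-1,\alpha}$ there. Hence so are $f'-1$ and $V$ in the box. Applying the Schauder estimate first to $w$ and then to \eqref{eqn:E}, we obtain
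\[
\norm{w}_{C^{m+1,\alpha}}\lesssim1,\qquad\norm{E/s}_{C^{m,\alpha}}\lesssim\norm{E}_{C^{m+1,\alpha}}\lesssim\tau_j+\ep_{m,\alpha}.
\]
Now $h'=-(E/s)_y/U_x$ along $Z_j$. So $h'$, and with it $f'\cdot(h'+i)-i$, is $O(\tau_j+\ep_{m,\alpha})$ in $C^{m-1,\alpha}$. This gives the bound on $g'$.

Finally, on $y=0$ we have $2\pi U_y=w_{yy}=-w_{xx}-\mu\rho w=0$. So $h'(0)=0$, and likewise $h'(1)=0$. As $f'$ is continuous and nonzero up to the boundary, $\Gamma_j$ meets $\pa\Om$ orthogonally.
\end{proof1}

\section{Proof of Proposition \ref{prop:Main}}\label{sec:prop}

The idea is that the higher modes decay away from their sources faster than the first mode can grow. To exploit this, set
\[
\theta=\tfrac12\sqrt\gamma\le\tfrac12\kappa_*,\qquad B(x)=\sup_{x'\in\R}e^{-\theta|x'-x|}b(x').
\]
Then $\theta<1$, $b\le B$, and $B(x')\le e^{\theta|x'-x|}B(x)$. We first check that $B$ is finite.

\begin{lem}\label{lem:bounded}
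We have $-\Delta|w|\le\mu|w|+|V||w|$ weakly in $S$, and $b$ is bounded.
\end{lem}

\begin{proof1}{Lemma \ref{lem:bounded}}
For the inequality, test \eqref{eqn:family} with $\chi w(w^2+r^2)^{-1/2}$, where $0\le\chi\in C_c^\infty(S)$, and let $r\to0$. It follows that $|w|\le\psi_0+T|w|$, where $\psi_0=\mu G|w|$ and $T\psi=G(|V|\psi)$. Since $w\in L^p(S)$ for all $p<\infty$, the function $\psi_0$ has bounded gradient, so $\psi_0\le C_ws$ for some $C_w$. The operator $T$ preserves positivity. By Lemma \ref{lem:weight}, it has norm $O(\ep)$ on $H^1_0(S)$ and satisfies $Ts\lesssim\ep s$. Iterating, $|w|\le\sum_{n\ge0}T^n\psi_0\le2C_ws$.
\end{proof1}

Let $\delta_0\in(0,1)$ be an absolute constant, to be fixed below; $c_0$ is chosen after $\delta_0$. We select a length $L\le6/\delta_0$ with
\begin{equation}\label{eqn:L}
\tfrac1{30}\le L\le\tfrac14R,\qquad\Theta\ell\le\delta_0L,\qquad L^2\ep/\gamma\le\delta_0 .
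\end{equation}
If $R\ge24/\delta_0$, then $\gamma\ge2$, $\Theta\le2$ and $\ell\le3$, and we take $L=6/\delta_0$. Otherwise $\nu\ge\delta_0/48$, so $\Theta\ell$ is small by \eqref{eqn:hyp}, and we take $L=\frac1{30}$. Until $\delta_0$ is fixed, only the constants written $C_L$ may depend on $\delta_0$ and $L$.

\begin{lem}\label{lem:boundary}
We have
\[
\sup_{x\le L}b(x)\le2b(L),\qquad\Theta\,b(0)\lesssim\delta_0\,b(L),\qquad b(0)\le C_L\,\ell\,b(L),
\]
and the corresponding bounds hold at the other end.
\end{lem}

\begin{proof1}{Lemma \ref{lem:boundary}}
Let $Q=(-\ell,L)\times(0,1)$, $b^*=\sup_{x\le L}b$, and $\zeta=G(|V||w|\mathbf 1_Q)$. Then $0\le\zeta\lesssim\ep b^*s$ by Lemma \ref{lem:weight}(b). By Lemma \ref{lem:bounded},
\[
(-\Delta-\mu)(|w|-\zeta)\le\mu\zeta\lesssim\ep b^*s\qquad\text{in }Q .
\]
Let $\omega_0=\frac{\pi}{2(L+\ell)}$. Since $\ell\le L\le\frac R4$, we have $\omega^2\le\omega_0^2/9$, and the maximum principle holds for $-\Delta-\mu$ in $Q$. We compare $|w|-\zeta$ with
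\[
s(y)\Big[b(L)\sin\big(\omega_0(x+\ell)\big)+CL^2\ep b^*\cos\big(\omega_0(x-\tfrac{L-\ell}2)\big)\Big].
\]
The cosine is at least $1/\sqrt2$ on $Q$, so for large $C$ this is a supersolution that dominates on $\pa Q$. Hence
\[
b(x)\le b(L)\sin\big(\omega_0(x+\ell)\big)+CL^2\ep b^*\qquad\text{for }-\ell\le x\le L .
\]
For $\delta_0$ small enough this gives $b^*\le2b(L)$, and then $b(0)\lesssim(\ell/L+L^2\ep)b(L)$. Now use \eqref{eqn:L}, $\Theta\le4/\gamma$ and $\ep\le\ell$.
\end{proof1}

\begin{lem}\label{lem:error}
For $\frac1{30}\le x\le M-\frac1{30}$ we have $\cE(x)\lesssim P(x)$, where
\[
P(x)=\frac\ep\gamma B(x)+\Theta\big(b(0)e^{-\kappa_*x}+b(M)e^{-\kappa_*(M-x)}\big).
\]
\end{lem}

\begin{proof1}{Lemma \ref{lem:error}}
We first bound the modes on $[0,M]$. Let $n\ge3$, or let $n=2$ and $\gamma N^2\ge2$. Then $\kappa_n=(n^2\pi^2-\mu)^{1/2}\ge\kappa_*\ge2\theta$. The maximum principle for \eqref{eqn:modes} gives
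\[
|w_n(x)|\le|w_n(0)|e^{-\kappa_nx}+|w_n(M)|e^{-\kappa_n(M-x)}+\int_0^M\frac{e^{-\kappa_n|x-\xi|}}{2\kappa_n}|F_n(\xi)|\ud\xi .
\]
The integral is $O(n\ep\kappa_n^{-2}B(x))$. This is $O(\ep B(x)/n)$ for $n\ge3$, since $\mu\le5\pi^2+C\ep$, and it is $O(\ep B(x)/\gamma)$ for $n=2$.

Now let $n=2$ and $\gamma N^2<2$. After rescaling $[0,M]$ to $[0,1]$, equation \eqref{eqn:modes} has the form $\psi''+\lambda\psi=M^2F_2$, where $\lambda=M^2(\mu-4\pi^2)\le\pi^2-\gamma N^2$ by \eqref{eqn:gap}. The Dirichlet Green function of this problem, and the homogeneous solutions with boundary values $(1,0)$ and $(0,1)$, are $O(1/(\gamma N^2))$. This follows from the explicit formulas, whose denominator satisfies $\sin\sqrt\lambda\ge c\gamma N^2$ when $\lambda\ge1$; for $\lambda\le1$ they are bounded. Therefore
\[
|w_2(x)|\lesssim\Theta\,(b(0)+b(M))+\frac\ep\gamma\sup_{[0,M]}b .
\]
In this case $\kappa_*M$ and $\theta M$ are bounded, so the right side is $O(P(x))$.

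Summing the squares over $n\ge2$, and using $\sum w_n^2\le b^2$ at $0$ and $M$, we get $\norm{E(x,\cdot)}_{L^2}\lesssim P(x)$ on $[0,M]$.

Fix $x$ as in the lemma, and let $Q=(x-\frac1{30},x+\frac1{30})\times(0,1)$ and $\zeta=G((Vw+F_1s)\mathbf 1_Q)$. By Lemma \ref{lem:weight}(b) and $Gs=s/\pi^2$, we have $|\zeta|\lesssim\ep B(x)s$. By \eqref{eqn:E}, $(\Delta+\mu)(E-\zeta)=-\mu\zeta$ in $Q$, and $E-\zeta$ vanishes at $y=0$ and $y=1$. The local $W^{2,p}$ estimate with $p>2$ gives
\[
\sup_y|\nabla(E-\zeta)(x,y)|\lesssim\norm{E-\zeta}_{L^2(Q)}+\norm{\zeta}_{L^\infty}\lesssim P(x).
\]
Hence $|E(x,y)|\lesssim P(x)s(y)$.
\end{proof1}

We turn to the first mode. Let $\Psi$ solve $\Psi''+\omega^2\Psi=0$ with $\Psi(0)=0$, $\Psi'(0)=1$. For $x,x'\in[0,M]$,
\begin{equation}\label{eqn:duhamel}
u(x')=u(x)\Psi'(x'-x)+u'(x)\Psi(x'-x)+\int_x^{x'}\Psi(x'-\xi)F_1(\xi)\ud\xi .
\end{equation}

\begin{lem}\label{lem:growth}
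For $x,x'\in[0,M]$,
\begin{align}
|u(x')|&\lesssim e^{\theta|x'-x|}\Big(a(x)+\frac\ep\gamma B(x)\Big),\label{eqn:grow1}\\
|u'(x')|&\lesssim a(x)+\frac\ep\gamma e^{\theta|x'-x|}\big(a(x)+B(x)\big).\label{eqn:grow2}
\end{align}
\end{lem}

\begin{proof1}{Lemma \ref{lem:growth}}
If $\gamma<1$, then $\nu^2>2\pi^2$, and $1\le\omega\lesssim1$ by \eqref{eqn:omega}. If $\gamma\ge1$, then $\theta\ge\frac12$ and $-C\ep\le\omega^2\le C$. In either case
\[
|\Psi(\xi)|\lesssim e^{\theta|\xi|/2},\qquad|\Psi'(\xi)|+|\Psi''(\xi)|\lesssim1+\ep e^{\theta|\xi|/2}.
\]
Insert these bounds and $|F_1(\xi)|\lesssim\ep e^{\theta|\xi-x|}B(x)$ in \eqref{eqn:duhamel} and in its derivative, and use $1/\theta\lesssim1/\gamma$.
\end{proof1}

\begin{proof1}{Proposition \ref{prop:Main}}
Let $I=[L,M-L]$. For $x\in I$ we have $b(L)e^{-\kappa_*x}\le B(x)$, and similarly at the other end. Lemmas \ref{lem:boundary} and \ref{lem:error} therefore give $\cE(x)\lesssim\delta_0B(x)$ on $I$. Using Lemma \ref{lem:boundary} again, and then \eqref{eqn:grow1}, we find for $x\in I$ that
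\[
B(x)\le2\sup_{x'\in I}e^{-\theta|x'-x|}\big(|u(x')|+\cE(x')\big)\le Ca(x)+C\delta_0B(x).
\]
Since $B$ is finite, for $\delta_0$ small enough this gives
\begin{equation}\label{eqn:cone}
B(x)\lesssim a(x)\qquad\text{on }I .
\end{equation}

Next apply \eqref{eqn:duhamel} and its derivative with $x=0$ and $x'=L$. As $|\omega^2|\le R^{-2}$ and $L\le\frac R4$, we have $|\Psi'(L)|+|\Psi''(L)|\le C$. Also $|u(0)|\le b(0)\lesssim\delta_0B(L)$. Thus
\[
B(L)\le Ca(L)\le C\delta_0B(L)+C_L\ep B(L)+C_L|u'(0)| .
\]
We now fix $\delta_0$ so that the first term on the right can be absorbed. From here on $C_L$ is an absolute constant, and the second term can be absorbed because $\ep$ is small. So $B(L)\lesssim|u'(0)|$, and Lemma \ref{lem:boundary} gives
\begin{equation}\label{eqn:end}
|u(0)|\le b(0)\lesssim\ell\,|u'(0)| .
\end{equation}
The same holds at $x=M$, which proves (ii).

For $0\le x\le L$, \eqref{eqn:cone} and Lemma \ref{lem:growth} give $B(x)\lesssim B(L)\lesssim a(L)\lesssim a(x)+\frac\ep\gamma B(x)$. The last term can be absorbed. Arguing likewise on $[M-L,M]$, we obtain $B\lesssim a$ on all of $[0,M]$, which proves (i).

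Finally, by \eqref{eqn:end}, \eqref{eqn:grow2} and $B\lesssim a$,
\[
\Theta\,b(0)e^{-\kappa_*x}\lesssim\Theta\ell\Big(1+\frac\ep\gamma e^{\theta x}\Big)e^{-\kappa_*x}a(x)\lesssim\Big(\Theta\eta e^{-\kappa_*x}+\frac\ep\gamma\Big)a(x).
\]
Here we used $\Theta\ell\lesssim1$ and $\Theta\ep\lesssim\ep/\gamma$. The term with $b(M)$ is bounded in the same way, and (iii) follows from Lemma \ref{lem:error}.
\end{proof1}

\section{Explicit examples and sharpness}\label{sec:sharp}

In this section $k=2$ and \eqref{eqn:hyp2} holds. We write $\xi=x-\frac N2$ and $K_N=\frac N{N-1}$. Note that $\eta\le c_0(N-1)$ and $K_N\eta\lesssim1$. We let $c_1>0$ denote a sufficiently small absolute constant. Each of the four lemmas below accounts for one term in Theorem \ref{thm:Main}(a). The domains in the first three are smooth, with the bounds stated at the end of Theorem \ref{thm:sharp}.

\begin{lem}\label{lem:ex1}
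There is a domain with $\pb\equiv0$, $\pt\equiv1$ and $\diam(\pi_x(\Gamma))\ge cK_N\eta e^{-\sqrt3\pi N/2}$.
\end{lem}

\begin{proof1}{Lemma \ref{lem:ex1}}
We choose the eigenfunction first. Assume $\eta>0$, and let $\beta=c_1\eta$, $A=\frac{N+\eta}2$ and $\omega=\pi/A$. Let $W(\xi)=\cosh(\xi\sqrt{3\pi^2-\omega^2})$, which is a cosine if $\omega^2>3\pi^2$. Then
\[
W(A)=\cosh\big(\pi\sqrt{3A^2-1}\big)\asymp K_N^{-1}e^{\sqrt3\pi N/2},
\]
and $|W|+|W'|+|W''|\lesssim K_NW(A)$ for $|\xi|\le A+\frac\eta2$. In particular $|W|\lesssim W(A)$ for $|\xi\mp A|\le\frac\eta2$. Define
\[
U=\frac{\sin(\omega\xi)}\omega+\beta\cos(\pi y)\frac{W(\xi)}{W(A)},\qquad v=U\sin(\pi y).
\]
Then $\Delta v=-(\pi^2+\omega^2)v$.

For $|\xi\mp A|\le\frac\eta2$ we have $U_\xi\le-\frac12$. In the same region $U_y$ and $U_{yy}$ are $O(\beta)$, and $U_{\xi\xi}$ and $U_{\xi y}$ are bounded. Since $U(\pm A,y)=O(\beta)$, the function $U$ vanishes on two smooth graphs $\xi=\pm A+O(\beta)$, whose first two derivatives are $O(\beta)$. Let $\Om$ be the part of $S$ between them. It is of the form \eqref{eqn:Omega}, and $v$ is a Dirichlet eigenfunction of $\Om$. By domain monotonicity,
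\[
\frac{\mu_1}{\pi^2}\le1+\frac1{N^2}<1+\frac4{(N+\eta)^2}<\min\Big\{1+\frac9{(N+2\eta)^2},\ 4+\frac1{(N+2\eta)^2}\Big\}\le\frac{\mu_3}{\pi^2},
\]
so $v$ is the second eigenfunction.

For $|\xi|\le\frac1{10}$ we have $\frac12\le U_\xi\le2$, while $U(0,y)=\beta\cos(\pi y)/W(A)=O(c_1)$. So $\Gamma$ has a point at height $y$ with $|\xi|\ge\frac12|U(0,y)|$, where $\xi$ has the sign of $-\cos(\pi y)$. Letting $y$ tend to $0$ and to $1$ gives $\diam(\pi_x(\Gamma))\ge\beta/W(A)$.
\end{proof1}

In the remaining examples the sides are the vertical segments at $x=0$ and $x=N$, and we apply the earlier results with $\eta=0$. Then $\sigma=K_N\ep$.

\begin{lem}\label{lem:ex2}
There is a domain with $\diam(\pi_x(\Gamma))\ge cK_N\ep$.
\end{lem}

\begin{proof1}{Lemma \ref{lem:ex2}}
Fix an odd $\chi\in C_c^\infty(\R)$ with $\chi(\xi)=\xi$ for $|\xi|\le1$. Let $\beta=c_1\ep$ and $\pb=\pt-1=\beta\chi(\xi)$. The domain is symmetric about the point $(\frac N2,\frac12)$. So is $\Gamma$, since $\mu_2$ is simple. By Theorem \ref{thm:Main}, $\Gamma$ lies in a small neighborhood of $\xi=0$ and meets the bottom orthogonally, so $|g'|=\beta$ at that endpoint. Also $|g''|\lesssim K_N\ep$. Hence $|g'|\ge\beta/2$ on an interval of length $c/K_N$, and $\diam(\pi_x(\Gamma))\ge c\ep/K_N$. This suffices for $N\ge N_1$, where $N_1>1$ is an absolute constant that we now take close to $1$.

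For $N<N_1$ the domain is a parallelogram. In the coordinates $x$ and $\tilde y=y-\beta\xi$, the $L^2$-normalized eigenfunction solves
\[
(-\Delta-\mu_2)v=-2\beta v_{x\tilde y}+\beta^2v_{\tilde y\tilde y}\qquad\text{in }(0,N)\times(0,1).
\]
Let $\psi_{mn}$, $\lambda_{mn}$ be the normalized eigenfunctions and the eigenvalues of this rectangle. We have $\mu_2=\lambda_{21}+O(\beta)$ and $\lambda_{12}-\mu_2\asymp N-1$, and all other $\lambda_{mn}$ are at distance at least $c$ from $\mu_2$. The right side of the equation is $O(\beta)$ in $H^{-1}$. So $v=p\psi_{21}+q\psi_{12}+r$, with $r$ orthogonal to both modes and $\norm{r}_{H^1}\lesssim\beta$.

Note that $\langle\psi_{12},\pa_x\pa_{\tilde y}\psi_{12}\rangle=0$, while $|\langle\psi_{21},\pa_x\pa_{\tilde y}\psi_{12}\rangle|\asymp1$. Testing the equation with $\psi_{12}$ gives
\[
(\lambda_{12}-\mu_2)q=-2\beta p\,\langle\psi_{21},\pa_x\pa_{\tilde y}\psi_{12}\rangle+O(\beta^2).
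\]
Hence $q$ is small, $|p|\ge\frac12$, and $|q|\asymp\beta/(N-1)$. It follows that $r$ solves the same elliptic equation as $v$ up to a source of size $O(\beta)$ in $L^\infty$, and so $r=O(\beta)$ pointwise in the interior. At the point $x=\frac N2$, $\tilde y=\frac14$, where $\psi_{21}$ vanishes, we get $|v|\ge c|q|-C\beta\ge c\beta/(N-1)$, provided $N_1$ is close enough to $1$. The gradient of $v$ is bounded nearby, so $\Gamma$ crosses $\tilde y=\frac14$ at a point with $|\xi|\ge c\beta/(N-1)$. The symmetry of $\Gamma$ finishes the proof.
\end{proof1}

\begin{lem}\label{lem:ex3}
There is a domain with $\sup_\Gamma|\xi|\ge c\min\{N,\ep N^3\}$.
\end{lem}

\begin{proof1}{Lemma \ref{lem:ex3}}
Let $\beta=c_1\ep$, $\pb\equiv0$ and $\pt=1+\beta\chi(x/N)$. Here $\chi$ is smooth and nonincreasing, with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac13,1]$. Suppose that $d=\sup_\Gamma|\xi|\le\frac N6$, and let $l=\frac N2-d$. The right nodal domain is contained in $(l,N)\times(0,1)$, so $\mu_2\ge\pi^2+\pi^2(\frac N2+d)^{-2}$. The left nodal domain contains $\Om\cap\{x<l\}$, on which we use the test function $\pt^{-1/2}\sin(\pi x/l)\sin(\pi y/\pt)$. At least half of its mass lies in $\{x<\frac N4\}$, so
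\[
\mu_2\le\pi^2l^{-2}+\tfrac12\pi^2\big(1+(1+\beta)^{-2}\big)+C\beta^2\le\pi^2l^{-2}+\pi^2-\beta .
\]
Therefore $\beta\le\pi^2(\frac N2-d)^{-2}-\pi^2(\frac N2+d)^{-2}\lesssim d/N^3$.
\end{proof1}

\begin{lem}\label{lem:ex4}
If $\Lambda\ge\ep$, there is a domain with Lipschitz constants at most $\Lambda$ for which $\diam(\pi_x(\Gamma))\ge c\eh-CK_N\ep$.
\end{lem}

\begin{proof1}{Lemma \ref{lem:ex4}}
We may assume that $\Lambda\le1$. We may also assume that $\Lambda/\ep$ is large, since otherwise $\eh\lesssim\ep$. Take
\[
\pb=\pt-1=\max\{-\ep,\min\{\ep,\Lambda\xi\}\}.
\]
The strip $\Sigma$ is symmetric about $(\frac N2,\frac12)$, and $f$ carries this symmetry to $z\mapsto M+i-z$. So the unique zero of $u$ is $x_1=\frac M2$, and $X(x_1,\frac12)=\frac N2$.

Let $q=Y-y$. Its boundary values $\pb(X(\cdot,0))$ and $\pt(X(\cdot,1))-1$ are bounded by $\ep$, and are nondecreasing for $|x-x_1|\le\frac14$. By Lemma \ref{lem:map}(a) and (c), the first of them increases by $2\ep$ on the interval $|x-x_1|\le y_1$, where
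\[
y_1=C(\eh+\ep/\Lambda)\lesssim(\ep/\Lambda)^{1/2}.
\]
The Poisson kernel of $S$ is $\frac{\sin(\pi y)}{2(\cosh(\pi x)-\cos(\pi y))}$, which is at least $c/y$ for $|x|\le y\le\frac12$. Differentiate the Poisson integral of $q$ in $x$, and integrate by parts over $|x-x_1|\le\frac14$. The rest of the boundary contributes $O(\ep)$, so
\[
q_x(x_1,y)\ge c\ep/y-C\ep\qquad\text{for }y_1\le y\le\tfrac12 .
\]
Since $X_y=-q_x$, we obtain $X(x_1,y_1)-X(x_1,\frac12)\ge c\ep\log(1/y_1)-C\ep\ge c\eh-C\ep$. By Lemmas \ref{lem:interval} and \ref{lem:location}, $w$ vanishes at points of heights $y_1$ and $\frac12$ within $CK_N\ep$ of $x=x_1$. At these heights $|f'|\lesssim1$, and the lemma follows.
\end{proof1}

\begin{proof1}{Theorem \ref{thm:sharp}}
Part (a) follows by taking the better of Lemmas \ref{lem:ex1} and \ref{lem:ex2}. For (b), take the best of (a), Lemma \ref{lem:ex3}, and the rectangle $(0,N+\eta)\times(0,1)$, whose nodal line is $\xi=\frac\eta2$. For (c), take the better of (a) and Lemma \ref{lem:ex4}.
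\end{proof1}

\end{document}
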